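\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{palatino}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bmo}{\operatorname{bmo}}
\newcommand{\loc}{\operatorname{loc}}
\DeclareMathOperator*{\ave}{ave}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Bilinear bi-parameter commutators: a short proof]{Commutators of bilinear bi-parameter singular integrals: a short proof of the full range of estimates}
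\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Li, Martikainen and Vuorinen: the commutator of a bilinear bi-parameter Calder\'on--Zygmund operator $T$ with a little BMO function $b$ satisfies
$$
\|[b,T]_1(f_1,f_2)\|_{L^r} \lesssim \|b\|_{\bmo} \|f_1\|_{L^p} \|f_2\|_{L^q}
$$
whenever $1<p,q\le\infty$ and $1/r=1/p+1/q>0$. One local inequality handles all the model operators in the dyadic representation of $T$. The proof uses no paraproduct expansion of $bf$, no interpolation and no bilinear weighted theory.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about commutators of the bilinear bi-parameter Calder\'on--Zygmund operators $T$ on $\R^n\times\R^m$ introduced by Li, Martikainen and Vuorinen \cite{LMV1}. The basic example is the tensor product of two bilinear Calder\'on--Zygmund operators, one on each factor. The general definition is long. We use it only through the representation theorem of \cite{LMV1}, recalled as Theorem \ref{thm:rep}, which writes $T$ in terms of dyadic shifts, partial paraproducts and full paraproducts.

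The commutators in question are
$$
[b,T]_1(f_1,f_2)=bT(f_1,f_2)-T(bf_1,f_2), \qquad [b,T]_2(f_1,f_2)=bT(f_1,f_2)-T(f_1,bf_2),
$$
where $b$ lies in the little BMO space $\bmo(\R^{n+m})$, that is, has bounded mean oscillation over rectangles. We give a new proof of the main theorem of \cite{LMV3}.

\begin{thm}\label{thm:main}
Let $T$ be a bilinear bi-parameter Calder\'on--Zygmund operator as in \cite[Theorem 5.1]{LMV1}, and let $b\in\bmo(\R^{n+m})$. If $1<p,q\le\infty$, $1/2<r<\infty$ and $1/p+1/q=1/r$, then for $i=1,2$
$$
\|[b,T]_i(f_1,f_2)\|_{L^r(\R^{n+m})} \lesssim \|b\|_{\bmo(\R^{n+m})}\|f_1\|_{L^p(\R^{n+m})}\|f_2\|_{L^q(\R^{n+m})}.
$$
\end{thm}

\begin{rem}
Apart from the representation theorem we quote only classical linear results, all stated in Section \ref{sec:prel}. In particular, the Banach range and the case of shifts, which \cite{LMV3} takes from \cite{LMV2}, are proved here along with the rest.
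\end{rem}

Two approaches to Theorem \ref{thm:main} are known to us. The original one \cite{LMV2, LMV3}, later merged into the published version of \cite{LMV1}, follows the linear work of Ou--Petermichl--Strouse \cite{OPS} and Holmes--Petermichl--Wick \cite{HPW}. The products $bf$ are expanded by means of twelve auxiliary paraproducts, in a way that depends on the model operator. Each resulting term receives a Banach range estimate and a weak type estimate, and these are interpolated.

The second approach deduces the theorem from weighted bounds for $T$, using the Cauchy integral trick of Coifman--Rochberg--Weiss \cite{CRW} and multilinear extrapolation; see \cite{LMV4} and also \cite{AMV, BMMST}. It gives more, namely weighted commutator estimates. The deduction is short, but the work is then in the weighted bounds, which are proved separately for the three classes of model operators. In \cite{LMV1, ALMV} this takes lower square function estimates and extrapolation for $A_\infty$ weights, one-parameter sparse domination, and a Muckenhoupt--Wheeden theorem for product BMO. In \cite{LMV4} it takes a weighted theory of multilinear square functions.

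The present proof replaces both sets of tools by two observations. First, a model form is bounded by the integral over $x$ of a seminorm of the Haar coefficients of $f_1\otimes f_2\otimes f_3$. A commutator does not see constants, so \emph{under this integral} we may replace $b$ by $b-b(x)$. What remains is a product of three functions, each depending on just one $f_j$, and linear $A_2$ theory controls these. Second, the local version of this bound shows that the commutator is integrable outside the level sets of a single maximal function, with the estimate \eqref{eq:dist}. This yields the strong type for every $r\le 1$ directly. The cases $p=\infty$ and $q=\infty$ are dual to $r=1$.

Several ingredients are borrowed. Hybrids of maximal and square functions, and the sorting of rectangles by their level sets, are as in Muscalu--Pipher--Tao--Thiele \cite{MPTT}; the sorting goes back at least to Chang--Fefferman \cite{CF}. Barron--Pipher \cite{BP} use related local bounds for linear shifts. From \cite{LMV3} we take the idea of restricting the Hardy space--BMO duality to a set, its application to partial paraproducts, and the use of extrapolation to average square functions over grids. Subtracting a constant from $b$ inside a domination argument is familiar from Lerner--Ombrosi--Rivera-R\'ios \cite{LOR}, commutators of sublinear operators are studied in \cite{GHST}, and \eqref{eq:dist} is in the style of the distribution inequalities of Fefferman--Stein \cite{FS}. Our contribution is to combine these so that the expansions and the interpolation are no longer needed.

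\section{Definitions and preliminaries}\label{sec:prel}
\subsection{Basic notation}
Implicit constants may depend on $n$, $m$, the exponents and $T$, but never on dyadic grids or complexities. With $\lesssim_w$ we also allow dependence on an upper bound for the Muckenhoupt constant of a weight $w$.

Points of $\R^{n+m}$ are written $x=(x_1,x_2)$, and a rectangle is a product of axis-parallel cubes of $\R^n$ and $\R^m$. Inclusions of sets are meant up to measure zero. We write $\langle f,g\rangle=\int fg$ and $\langle f\rangle_R=|R|^{-1}\int_R f$, and $\langle f,\psi\rangle_1$ denotes the pairing in $x_1$ alone. A superscript $1$ or $2$ on a one-parameter operator indicates the variable in which it acts. The bounded functions of compact support form the space $L^\infty_c$.

\subsection{Dyadic notation and Haar functions}
Let $\calD^n$ and $\calD^m$ be dyadic grids of $\R^n$ and $\R^m$, and let $\calD=\calD^n\times\calD^m$. We use the letters $I,K$ for cubes of $\calD^n$ and $J,V$ for cubes of $\calD^m$. The $k$th ancestor of $I$ is $I^{(k)}$. The symbol $\ave$ denotes an arithmetic mean, so that
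$$
\ave_{I^{(k)}=K}\lambda_I=\sum_{I\colon I^{(k)}=K}\frac{|I|}{|K|}\lambda_I.
$$

Let $h_I^\eta$, with signature $\eta\in\{0,1\}^n$, be the usual $L^2$ normalised Haar functions. Thus $h_I^0=|I|^{-1/2}1_I$, and $h_I^\eta$ has mean zero if $\eta\ne0$. We work with the $L^1$ normalisation and attach an exponent to each signature:
$$
\psi_I^\eta=|I|^{-1/2}h_I^\eta, \qquad
e(\eta)=\begin{cases}2, & \eta\neq0,\\ \infty, & \eta=0.\end{cases}
$$
Signatures in $\R^m$ are denoted by $\zeta$.

\subsection{Maximal functions and square functions}
The strong maximal function $Mf=\sup_R 1_R\langle|f|\rangle_R$, formed with all rectangles, is bounded on $L^p(\R^{n+m})$ for $p>1$. On $\R^n$, and likewise on $\R^m$, we set
$$
M_{\calD^n}g=\sup_I 1_I\langle|g|\rangle_I, \qquad
S_{\calD^n}g=\Big(\sum_I\sum_{\eta\neq0}|\langle g,\psi_I^\eta\rangle|^2 1_I\Big)^{1/2}.
$$

\subsection{Weights}
For $1<p<\infty$ the bi-parameter class $A_p$ consists of the weights with
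$$
[w]_{A_p}=\sup_R\,\langle w\rangle_R\langle w^{1-p'}\rangle_R^{p-1}<\infty.
$$
Cubes in place of rectangles give $A_p(\R^n)$. If $w\in A_p$, then almost all slices $w(\cdot,x_2)$ and $w(x_1,\cdot)$ are one-parameter $A_p$ weights with constant at most $[w]_{A_p}$. For the next two lemmas see \cite{Mu, CMP2} and \cite[Theorem 3.9]{CMP}, respectively.

\begin{lem}\label{lem:MS}
If $\sigma\in A_2(\R^n)$, then
$\|M_{\calD^n}g\|_{L^2(\sigma)}+\|S_{\calD^n}g\|_{L^2(\sigma)}\lesssim_\sigma\|g\|_{L^2(\sigma)}$.
\end{lem}

\begin{lem}[Rubio de Francia]\label{lem:RdF}
Consider a family of pairs $(g,f)$ of measurable functions on $\R^{n+m}$. Suppose that for one $p\in(1,\infty)$ we have $\|g\|_{L^p(w)}\lesssim_w\|f\|_{L^p(w)}$ for all the pairs and all $w\in A_p$. Then the same is true for every $p\in(1,\infty)$.
\end{lem}

\subsection{BMO spaces}
The little BMO norm is $\|b\|_{\bmo}=\sup_R\langle|b-\langle b\rangle_R|\rangle_R$. The following standard fact comes from H\"older's inequality, the reverse H\"older inequality for $w$ and $w^{-1}$, and the John--Nirenberg inequality. See \cite{Hy} for the computation and \cite{BMMST, HPW} for the setting of rectangles.

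\begin{lem}\label{lem:exp}
Let $\|b\|_{\bmo}\le1$ and $w\in A_2$. There is $\varepsilon>0$ with $\varepsilon^{-1}\lesssim_w1$ such that $e^{\varepsilon|b|}\in L^2_{\loc}$ and $[\,|e^{zb}|^2w]_{A_2}\lesssim_w1$ for all complex $z$ with $|z|\le\varepsilon$.
\end{lem}

We call $(a_R)_{R\in\calC}$, where $\calC\subset\calD$, a \emph{Carleson sequence} if
$$
\sum_{R\in\calC'}|R||a_R|^2\le\Big|\bigcup_{R\in\calC'}R\Big| \qquad\text{for all finite }\calC'\subset\calC.
$$
This says that $(|R|^{1/2}a_R)$ has dyadic product BMO norm at most one.

\subsection{Commutators}
All our bilinear operators map $L^3\times L^3$ to $L^{3/2}$, and $\bmo\subset L^3_{\loc}$. Hence their commutators are locally integrable functions when $f_1,f_2\in L^\infty_c$. As in \cite{LMV3}, the estimates are proved for such $f_1,f_2$. They extend by density if $p,q<\infty$; the extension to $L^\infty$ is described in Section \ref{sec:syn}.

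\subsection{Random dyadic grids}
A \emph{random} grid or operator is one whose defining data depend measurably on a point $\theta$ of a probability space, and $\E_\theta$ is the expectation. No particular distribution and no independence is assumed.

\section{Hybrid operators and a duality lemma}
From now on $\|b\|_{\bmo}\le1$.

\subsection{Hybrid operators}
Given grids, integers $k,v\ge0$ and signatures $\eta,\zeta$, define for functions $g$ on $\R^m$ and $f$ on $\R^{n+m}$
\begin{align*}
Bg(x_2)&=\Big\|\ave_{J^{(v)}=V}|\langle g,\psi_J^\zeta\rangle|\Big\|_{\ell^{e(\zeta)}(V\ni x_2)},\\
Hf(x)&=\Big\|\ave_{I^{(k)}=K}B\big(\langle f,\psi_I^\eta\rangle_1\big)(x_2)\Big\|_{\ell^{e(\eta)}(K\ni x_1)}.
\end{align*}
The sequence norms are taken over the dyadic cubes containing the indicated point. We call $H$ a \emph{hybrid operator}, and use the same name when the roles of $\R^n$ and $\R^m$ are exchanged. For fixed $x$, the quantity $Hf(x)$ is a mixed norm of linear functionals of $f$, so Minkowski's inequality applies to it. The same goes for $B$. We also set
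$$
H^bf(x)=H\big((b-b(x))f\big)(x).
$$

\begin{lem}\label{lem:hybrid}
Let $H_\theta$ be a random hybrid operator and
$$
\Phi f=\big(\E_\theta(H_\theta f+H_\theta^bf)^3\big)^{1/3},\qquad f\in L^2_{\loc}.
$$
Then $\|\Phi f\|_{L^p}\lesssim\|f\|_{L^p}$ for $1<p<\infty$, with a constant depending only on $n,m,p$.
\end{lem}

\begin{proof}
It is enough to show that all hybrid operators satisfy
\begin{equation}\label{eq:L2w}
\|Hf\|_{L^2(w)}+\|H^bf\|_{L^2(w)}\lesssim_w\|f\|_{L^2(w)},\qquad w\in A_2.
\end{equation}
Indeed, Lemma \ref{lem:RdF} turns this into a uniform bound in $L^3(w)$, $w\in A_3$. By Fubini's theorem $\Phi$ inherits that bound, and a second use of Lemma \ref{lem:RdF} gives the claim.

Let $\sigma\in A_2(\R^n)$. The Cauchy--Schwarz inequality gives $\langle h\rangle_K^2\,\sigma(K)\le[\sigma]_{A_2}\int_Kh^2\sigma$ for $h\ge0$. Taking $h=\sum_{I^{(k)}=K}\lambda_I1_I$ with $\lambda_I\ge0$, we get
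\begin{equation}\label{eq:ave}
\sum_K\Big(\ave_{I^{(k)}=K}\lambda_I\Big)^2\sigma(K)\le[\sigma]_{A_2}\sum_I\lambda_I^2\,\sigma(I).
\end{equation}
Now let $\sigma\in A_2(\R^m)$. If $\zeta\neq0$, then \eqref{eq:ave} in $\R^m$ gives $\|Bg\|_{L^2(\sigma)}\lesssim_\sigma\|S_{\calD^m}g\|_{L^2(\sigma)}$. If $\zeta=0$, then $Bg\le M_{\calD^m}g$. So $B$ is bounded on $L^2(\sigma)$ by Lemma \ref{lem:MS}.

We argue in the same way for $H$. If $\eta=0$, then $Hf\le M^1_{\calD^n}B^2f$ by Minkowski's inequality. If $\eta\neq0$, we use \eqref{eq:ave} for fixed $x_2$, and then the bound for $B$ for fixed $x_1$:
\begin{align*}
\|Hf\|_{L^2(w)}^2
&\lesssim_w\sum_I\int 1_I(x_1)\big[B\big(\langle f,\psi_I^\eta\rangle_1\big)(x_2)\big]^2w(x)\ud x\\
&\lesssim_w\sum_I\int 1_I(x_1)\big|\langle f,\psi_I^\eta\rangle_1(x_2)\big|^2w(x)\ud x
\le\|S^1_{\calD^n}f\|_{L^2(w)}^2.
\end{align*}
In both cases the one-parameter bounds, applied on slices, prove \eqref{eq:L2w} for $H$.

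For $H^b$ we use the Cauchy integral trick \cite{CRW}. With $\varepsilon$ from Lemma \ref{lem:exp},
$$
(b(x)-b)f=\frac1{2\pi i}\oint_{|z|=\varepsilon}e^{zb(x)}\,e^{-zb}f\,\frac{\mathrm{d}z}{z^2}.
$$
Since $e^{\varepsilon|b|}f\in L^1_{\loc}$, Haar coefficients may be computed under the integral sign. Minkowski's inequality then gives
$$
H^bf(x)\le\frac1{2\pi\varepsilon^2}\oint_{|z|=\varepsilon}|e^{zb(x)}|\,H(e^{-zb}f)(x)\,|\mathrm{d}z|.
$$
By the bound for $H$ with the weights $|e^{zb}|^2w$,
\[
\|H^bf\|_{L^2(w)}\le\varepsilon^{-1}\sup_{|z|=\varepsilon}\|H(e^{-zb}f)\|_{L^2(|e^{zb}|^2w)}\lesssim_w\|f\|_{L^2(w)}.\qedhere
\]
\end{proof}

\subsection{Duality lemma}
A version of the next lemma is proved in \cite[Section 3]{LMV3} by a stopping time argument. We use a weighted Cauchy--Schwarz inequality instead, as in the classical proof of Fefferman's inequality for martingales \cite{Ga}.

\begin{lem}\label{lem:dual}
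Let $(a_R)_{R\in\calC}$ be a Carleson sequence, and let $F$ be a measurable set with $|R\cap F|\ge|R|/2$ for all $R\in\calC$. Then for all scalars $c_R$
$$
\sum_{R\in\calC}|R||a_Rc_R|\lesssim\int_FQ,\qquad\text{where } Q=\Big(\sum_{R\in\calC}|c_R|^21_R\Big)^{1/2}.
$$
\end{lem}

\begin{proof}
We may assume that $\calC$ is finite and that no $c_R$ vanishes. Put $h=1_FQ^{1/2}$ and $\mu_R=\langle h\rangle_R^2$. A rectangle with $\mu_R>t$ lies in $\{(Mh)^2>t\}$, so
$$
\sum_R|R||a_R|^2\mu_R=\int_0^\infty\sum_{R\colon\mu_R>t}|R||a_R|^2\ud t\le\int(Mh)^2\lesssim\int_FQ.
$$
H\"older's inequality gives $1/8\le\langle1_F\rangle_R^3\le\mu_R\langle1_FQ^{-1}\rangle_R$, and hence
$$
\sum_R|R||c_R|^2\mu_R^{-1}\le8\sum_R|c_R|^2\int_{R\cap F}Q^{-1}=8\int_FQ.
$$
The Cauchy--Schwarz inequality combines the two estimates.
\end{proof}

\section{Commutators of model operators}\label{sec:model}
We first write all the model operators of \cite{LMV1} in one formula. Fix a grid $\calD$, complexities $k_j,v_j\ge0$ and signatures $\eta_j,\zeta_j$, $j=1,2,3$. Given $R=K\times V\in\calD$, let $\bI=(I_1,I_2,I_3)$ and $\bJ=(J_1,J_2,J_3)$ run over the triples with $I_j^{(k_j)}=K$ and $J_j^{(v_j)}=V$. A \emph{model operator} $U$ is given by $\langle U(f_1,f_2),f_3\rangle=\sum_{R\in\calD}\Lambda_R(f_1,f_2,f_3)$, where
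$$
\Lambda_R(f_1,f_2,f_3)=|R|\ave_{\bI,\bJ}\,a_{R,\bI,\bJ}\prod_{j=1}^3\big\langle f_j,\psi_{I_j}^{\eta_j}\otimes\psi_{J_j}^{\zeta_j}\big\rangle
$$
and one of the following holds. (We drop the indices that take only one value.)
\begin{enumerate}[(i)]
\item \emph{Shift.} Exactly two $\eta_j$ and exactly two $\zeta_j$ are non-zero, and $|a_{R,\bI,\bJ}|\le1$.
\item \emph{Partial paraproduct.} Exactly two $\eta_j$ and exactly one $\zeta_j$ are non-zero, all $v_j=0$, and
$$
\sum_{V\subset V_0}|V||a_{K\times V,\bI}|^2\le|V_0|\qquad\text{for all }K,\ \bI\text{ and }V_0\in\calD^m.
$$
The roles of $\R^n$ and $\R^m$ may also be exchanged.
\item \emph{Full paraproduct.} Exactly one $\eta_j$ and exactly one $\zeta_j$ are non-zero, all $k_j=v_j=0$, and $(a_R)_{R\in\calD}$ is a Carleson sequence.
\end{enumerate}
Only the normalisation differs from \cite{LMV1, LMV2, LMV3}. The coefficients used there are ours multiplied by
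$$
\frac{\prod_j|I_j|^{1/2}|J_j|^{1/2}}{|K|^2|V|^2},\qquad
\frac{\prod_j|I_j|^{1/2}}{|K|^2}|V|^{1/2}\qquad\text{and}\qquad|R|^{1/2},
$$
respectively. The class of model operators is invariant under permutations of $f_1,f_2,f_3$.

All model operators satisfy $\sum_R|\Lambda_R(f_1,f_2,f_3)|\lesssim\prod_j\|f_j\|_{L^3}$. This follows from Lemma \ref{lem:hybrid} and from \eqref{eq:array} and \eqref{eq:holder} below with $F=\R^{n+m}$. Thus a random model operator $U_\theta$ has a weakly defined expectation $\E_\theta U_\theta\colon L^3\times L^3\to L^{3/2}$. Its kind and its complexity may vary with $\theta$.

\begin{thm}\label{thm:model}
Let $U_\theta$ be a random model operator, $\|b\|_{\bmo}\le1$, $1<p,q<\infty$ and $1/r=1/p+1/q$. Then
$$
\|[b,\E_\theta U_\theta]_1(f_1,f_2)\|_{L^r}\lesssim\|f_1\|_{L^p}\|f_2\|_{L^q},\qquad f_1,f_2\in L^\infty_c,
$$
with a constant depending only on $n,m,p,q$.
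\end{thm}

Write $\calD_\theta$ and $\Lambda_{\theta,R}$ for the grid and the forms of $U_\theta$, and put
$$
\Gamma_{\theta,R}(f_1,f_2,f_3)=\Lambda_{\theta,R}(f_1,f_2,bf_3)-\Lambda_{\theta,R}(bf_1,f_2,f_3).
$$
This depends only on the restrictions of the $f_j$ to $R$. The theorem rests on the following local inequality.

\begin{lem}\label{lem:local}
There are operators $\Phi_1,\Phi_2,\Phi_3$ as in Lemma \ref{lem:hybrid} such that, for every measurable $F\subset\R^{n+m}$ and all $f_1,f_2,f_3\in L^\infty_c$,
$$
\E_\theta\sum_{\substack{R\in\calD_\theta\\|R\cap F|\ge|R|/2}}|\Gamma_{\theta,R}(f_1,f_2,f_3)|\lesssim\int_F\Phi_1f_1\,\Phi_2f_2\,\Phi_3f_3.
$$
\end{lem}

\begin{proof}
Fix $\theta$ and omit it from the notation. By the symmetry between $\R^n$ and $\R^m$, we may assume that a partial paraproduct is as written out in (ii). Define $1/s=\sum_j1/e(\eta_j)$ and $1/t=\sum_j1/e(\zeta_j)$. In the cases (i), (ii) and (iii) the pair $(s,t)$ equals $(1,1)$, $(1,2)$ and $(2,2)$, respectively. For an array of scalars $c=(c_{R,\bI,\bJ})$ and $x\in\R^{n+m}$ let
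$$
\|c\|_x=\Big\|\ave_{\bI}\big\|\ave_{\bJ}|c_{K\times V,\bI,\bJ}|\big\|_{\ell^t(V\ni x_2)}\Big\|_{\ell^s(K\ni x_1)}.
$$
We claim that every array satisfies
\begin{equation}\label{eq:array}
\sum_{R\colon|R\cap F|\ge|R|/2}|R|\ave_{\bI,\bJ}|a_{R,\bI,\bJ}\,c_{R,\bI,\bJ}|\lesssim\int_F\|c\|_x\ud x.
\end{equation}
In case (i) this follows from $|R|\le2\int_F1_R$, and in case (iii) from Lemma \ref{lem:dual}. In case (ii) fix $K$ and $\bI$. A finite union of cubes of $\calD^m$ is the disjoint union of its maximal members, so $(a_{K\times V,\bI})_V$ is a Carleson sequence on the rectangles $K\times V$. Lemma \ref{lem:dual} bounds the sum over $V$ by a constant times
$$
\int_F1_K(x_1)\Big(\sum_{V\ni x_2}|c_{K\times V,\bI}|^2\Big)^{1/2}\ud x.
$$
Averaging over $\bI$ and summing over $K$ gives \eqref{eq:array}.

Let $c(f_1,f_2,f_3)$ be the array with entries $\prod_j\langle f_j,\psi_{I_j}^{\eta_j}\otimes\psi_{J_j}^{\zeta_j}\rangle$, and let $H_j$ be the hybrid operator with data $k_j,v_j,\eta_j,\zeta_j$. For this array the mean over $\bJ$ is a product of three means, to which we apply H\"older's inequality in $V$. The mean over $\bI$ then factors as well, and H\"older's inequality in $K$ gives
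\begin{equation}\label{eq:holder}
\|c(f_1,f_2,f_3)\|_x\le H_1f_1(x)\,H_2f_2(x)\,H_3f_3(x).
\end{equation}

We have $\Gamma_R(f_1,f_2,f_3)=|R|\ave_{\bI,\bJ}a_{R,\bI,\bJ}\,\gamma_{R,\bI,\bJ}$ with $\gamma=c(f_1,f_2,bf_3)-c(bf_1,f_2,f_3)$. By trilinearity,
$$
\gamma=c\big(f_1,f_2,(b-\beta)f_3\big)-c\big((b-\beta)f_1,f_2,f_3\big)\qquad\text{for every }\beta\in\C.
$$
To estimate $\|\gamma\|_x$ at a given $x$ we choose $\beta=b(x)$. Then \eqref{eq:holder} yields
$$
\|\gamma\|_x\le\big(H_1f_1\,H_2f_2\,H_3^bf_3+H_1^bf_1\,H_2f_2\,H_3f_3\big)(x)\le\prod_{j=1}^3(H_jf_j+H_j^bf_j)(x).
$$
Insert this into \eqref{eq:array}, take the expectation, and use H\"older's inequality in $\theta$ with the exponents $3,3,3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Let $g=[b,\E_\theta U_\theta]_1(f_1,f_2)$ and $G=\Phi_1f_1\,\Phi_2f_2$. Lemma \ref{lem:hybrid} gives $\|G\|_{L^r}\lesssim\|f_1\|_{L^p}\|f_2\|_{L^q}$, so it suffices to prove that $\|g\|_{L^r}\lesssim\|G\|_{L^r}$. We start from
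\begin{equation}\label{eq:pairing}
|\langle g,f_3\rangle|\le\E_\theta\sum_{R\in\calD_\theta}|\Gamma_{\theta,R}(f_1,f_2,f_3)|,\qquad f_3\in L^\infty_c.
\end{equation}
If $r>1$, then Lemma \ref{lem:local} with $F=\R^{n+m}$ shows that $|\langle g,f_3\rangle|\lesssim\int G\,\Phi_3f_3\lesssim\|G\|_{L^r}\|f_3\|_{L^{r'}}$, as required.

Let $r\le1$, and put $\Omega_u=\{[M(G^{1/2})]^2>2^u\}$ for $u\in\Z$. Since $2r>1$,
\begin{equation}\label{eq:levels}
\sum_{u\in\Z}2^{ur}|\Omega_u|\lesssim\|M(G^{1/2})\|_{L^{2r}}^{2r}\lesssim\|G\|_{L^r}^r.
\end{equation}
We claim that
\begin{equation}\label{eq:dist}
\int_{\Omega_N^c}|g|\lesssim\sum_{u<N}2^u|\Omega_u|,\qquad N\in\Z.
\end{equation}

To prove this we estimate \eqref{eq:pairing} for $f_3\in L^\infty_c$ with $|f_3|\le1_{\Omega_N^c}$. The rectangles on which $G=0$ almost everywhere contribute nothing, by Lemma \ref{lem:local} with $F=\{G=0\}$. Every other rectangle belongs to exactly one of the collections
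$$
\calR_u=\big\{R\colon2^u<\langle G^{1/2}\rangle_R^2\le2^{u+1}\big\},\qquad u\in\Z.
$$
Let $R\in\calR_u$. Then $R\subset\Omega_u$, so we may replace $f_3$ by $1_{\Omega_u}f_3$ in $\Gamma_{\theta,R}$. Chebyshev's inequality gives $|R\cap\{G>2^{u+3}\}|\le|R|/2$, so at least half of $R$ lies in $F_u=\Omega_u\cap\{G\le2^{u+3}\}$. These sets do not depend on $\theta$. By Lemma \ref{lem:local} and the $L^2$ bound for $\Phi_3$,
$$
\E_\theta\sum_{R\in\calD_\theta\cap\calR_u}|\Gamma_{\theta,R}(f_1,f_2,f_3)|
\lesssim\int_{F_u}G\,\Phi_3(1_{\Omega_u}f_3)
\lesssim2^u|\Omega_u|^{1/2}\|1_{\Omega_u}f_3\|_{L^2}.
$$
The right side is at most $2^u|\Omega_u|$, and it vanishes for $u\ge N$ because then $\Omega_u\subset\Omega_N$. Summing over $u$ and taking the supremum over $f_3$ proves \eqref{eq:dist}.

If $r=1$, let $N\to\infty$ in \eqref{eq:dist} and use \eqref{eq:levels}, which also shows that $|\Omega_N|\to0$. If $r<1$, then \eqref{eq:dist} gives
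$$
|\{|g|>2^N\}|\le|\Omega_N|+2^{-N}\int_{\Omega_N^c}|g|\lesssim\sum_{u\le N}2^{u-N}|\Omega_u|.
$$
Multiplying by $2^{Nr}$ and summing over $N$, we conclude from \eqref{eq:levels} that
\[
\|g\|_{L^r}^r\lesssim\sum_u2^u|\Omega_u|\sum_{N\ge u}2^{N(r-1)}\lesssim\sum_u2^{ur}|\Omega_u|\lesssim\|G\|_{L^r}^r.\qedhere
\]
\end{proof}

\section{Synthesis: proof of the main theorem}\label{sec:syn}
The representation theorem \cite[Theorem 5.1]{LMV1}, restated in \cite[Section 4]{LMV2}, reads as follows.

\begin{thm}[Li--Martikainen--Vuorinen]\label{thm:rep}
An operator $T$ as in Theorem \ref{thm:main} is bounded from $L^3\times L^3$ to $L^{3/2}$, and there are $C_T$ and $\alpha>0$ such that for $f_1,f_2,f_3\in L^3$
$$
\langle T(f_1,f_2),f_3\rangle=C_T\,\E_\omega\sum_{k,v\in\Z_+^3}2^{-\alpha(\max k_j+\max v_j)/2}\sum_l\big\langle U_{\omega,k,v,l}(f_1,f_2),f_3\big\rangle.
$$
Here $\omega$ parametrises a random dyadic grid, $l$ runs over a finite set, and $U_{\omega,k,v,l}$ is a model operator of complexity $(k,v)$ in that grid.
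\end{thm}

The finite sums over Haar signatures, left implicit in \cite{LMV1}, are here included in the sum over $l$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By homogeneity we may assume $\|b\|_{\bmo}\le1$. The factors $2^{-\alpha(\max k_j+\max v_j)/2}$ are summable. After normalising them we can regard $\theta=(\omega,k,v,l)$ as a single random parameter, and $T$ becomes a constant multiple of $\E_\theta U_\theta$. Theorem \ref{thm:model} gives the estimate for $[b,T]_1$ when $p,q<\infty$. By the permutation invariance of the model operators, the same estimates hold for $[b,T]_2$. They also hold for both commutators of the adjoints, which are defined by
$$
\langle T(f_1,f_2),f_3\rangle=\langle T^{1*}(f_3,f_2),f_1\rangle=\langle T^{2*}(f_1,f_3),f_2\rangle.
$$

The cases $(p,q)=(\infty,r)$ and $(p,q)=(r,\infty)$ with $1<r<\infty$ remain. For $f_1,f_2,f_3\in L^\infty_c$ we have
\begin{align*}
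\langle[b,T]_1(f_1,f_2),f_3\rangle
&=-\big\langle[b,T^{1*}]_1(f_3,f_2),f_1\big\rangle\\
&=\big\langle[b,T^{2*}]_1(f_1,f_3)-[b,T^{2*}]_2(f_1,f_3),f_2\big\rangle.
\end{align*}
We have shown that the commutators on the right map $L^{r'}\times L^r$ and $L^r\times L^{r'}$ to $L^1$. So the first line is bounded by a constant times $\|f_1\|_{L^\infty}\|f_2\|_{L^r}\|f_3\|_{L^{r'}}$, and the second by a constant times $\|f_1\|_{L^r}\|f_2\|_{L^\infty}\|f_3\|_{L^{r'}}$. These are the required estimates. The two expressions make sense for arbitrary $f_1\in L^\infty$ and $f_2\in L^\infty$, respectively, and extend the commutator to such functions with the same bounds. For $[b,T]_2$ exchange the first two arguments of $T$.
\end{proof}

\end{document}
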